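\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\DeclareMathOperator{\area}{\mathsf{area}}
\DeclareMathOperator{\dinv}{\mathsf{dinv}}
\DeclareMathOperator{\diags}{\mathsf{diags}}
\DeclareMathOperator{\pairs}{\mathsf{pairs}}
\DeclareMathOperator{\crs}{\mathsf{cr}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\sgn}{\mathsf{sgn}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
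\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Domino Shuffling for Every Partition and Every Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{1mm}

\begin{abstract}
Cavey and Lee expressed a three-variable enumerator $P_\lambda(z;q,t)$ of domino tilings through the nabla operator, and factored it when $\lambda$ is a square. They conjectured that for every $\lambda$ of rank $r$ it is divisible by $\prod_{i+j<r}(z+q^it^j)$, with a quotient whose coefficients are nonnegative. We prove this conjecture. It follows from a formula that writes $P_\lambda$ as a positive sum of products of binomials, with one product for each family of non-intersecting Dyck paths. The formula holds for every positive rational slope, where it computes the hook coefficients of the Schur elements of the elliptic Hall algebra. We also show that each conjectured factor is simple and that no other binomial $z+q^it^j$ is a factor.
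\end{abstract}

\section{Introduction}\label{sec:intro}

The nabla operator of Bergeron and Garsia \cite{BG} turns classical symmetric functions into generating functions for lattice paths. The hook coefficients of $\nabla e_N$ count Schr\"oder paths by area and dinv \cite{EHKK,Hag04}. The whole of $\nabla s_\lambda$ is a sum over labeled nested Dyck paths, as conjectured by Loehr and Warrington \cite{LW} and proved by Blasiak, Haiman, Morse, Pun, and Seelinger \cite{BHMPS}; Kim and Oh \cite{KO} gave a second proof. Cavey and Lee \cite{CL} connected these results with domino tilings. In this paper we extend their product formula for the Aztec diamond to a formula for all partitions and all positive rational slopes, and we use it to prove their divisibility conjecture.

We use the notation of \cite{H08,Mac} for symmetric functions over $\mathbb Q(q,t)$, the Hall inner product $\langle\cdot,\cdot\rangle$, and the modified Macdonald polynomials $\tilde H_\mu$. Let $\lambda$ be a nonempty partition. Its \emph{rank} $r$ is the side of its Durfee square. For $1\le i\le r$ put $a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$, and let
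\[
\sgn(\lambda)=(-1)^{a_1+\dots+a_r},\qquad \delta_r=\{(i,j)\in\mathbb Z_{\ge0}^2: i+j<r\}.
\]
Cavey and Lee define a region $R_\lambda$ and a generating polynomial $P_\lambda(z;q,t)$ of its domino tilings. They prove \cite[Theorems 1.1 and 1.3]{CL} that
\[
P_\lambda=\sgn(\lambda)\sum_d z^d\langle\nabla s_\lambda,h_de_{|\lambda|-d}\rangle
\qquad\text{and}\qquad
P_{(r^r)}=(qt)^{r^2(r-1)/2}\prod_{(i,j)\in\delta_r}(z+q^it^j).
\]
They conjecture \cite[Conjecture 5.1]{CL} that for every $\lambda$ of rank $r$, the quotient of $P_\lambda$ by $\prod_{(i,j)\in\delta_r}(z+q^it^j)$ lies in $\mathbb Z_{\ge0}[z,q,t]$, and they checked this for $|\lambda|\le9$.

We work in the following more general setting. Fix coprime positive integers $m,n$. The \emph{height} of a point is $L(x,y)=my-nx$, and the \emph{base line} is the line $L=0$. Its lattice points are $O_j=(jm,jn)$ for $j\in\mathbb Z$. Call $O_{-a}$ \emph{forbidden} if $a\ge0$ and $a\notin\{a_1,\dots,a_r\}$. Let $\cS^{m,n}_\lambda$ be the set of families $\sigma=(\sigma_1,\dots,\sigma_r)$ of paths with north $(0,1)$, east $(1,0)$, and diagonal $(1,1)$ steps such that
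\begin{enumerate}
\item $\sigma_i$ runs from $O_{-a_i}$ to $O_{b_i+1}$, stays weakly above the base line, and avoids the forbidden points, and
\item no two paths have a lattice point in common.
\end{enumerate}
Let $\diags(\sigma)$ be the number of diagonal steps, and let $\cD^{m,n}_\lambda$ be the set of families without diagonal steps. In Section~\ref{sec:stats} we define statistics $\area$ and $\dinv$, and we set
\[
P^{m,n}_\lambda(z;q,t)=\sum_{\sigma\in\cS^{m,n}_\lambda}z^{\diags(\sigma)}q^{\area(\sigma)}t^{\dinv(\sigma)}.
\]
For $m=n=1$ these families encode the domino tilings of $R_\lambda$, and $P^{1,1}_\lambda=P_\lambda$ (Lemma~\ref{lem:CL}).

Our first result identifies these polynomials. Let $F^{m,n}_\lambda=s_\lambda[-MX^{m,n}]\cdot1$, in the notation of \cite{BHMPS} for the action of the elliptic Hall algebra on symmetric functions. It has degree $n|\lambda|$, and $F^{m,1}_\lambda=\nabla^ms_\lambda$.

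\begin{theorem}\label{thm:hook}
For all $m,n,\lambda$ as above,
\[
P^{m,n}_\lambda(z;q,t)=\sgn(\lambda)\sum_d z^d\,\langle F^{m,n}_\lambda,\,h_de_{n|\lambda|-d}\rangle.
\]
In particular, $P^{m,n}_\lambda$ is symmetric in $q$ and $t$.
\end{theorem}

To state the main result, we cut the plane into bands. \emph{Band $s$} consists of the points with
\[
(s-1)(m+n)<L\le s(m+n).
\]
For a family $\pi$ of paths with north and east steps, let $k_s(\pi)$ be the number of north steps that go from band $s$ to band $s+1$, and put
\[
Y(\pi)=\{(i,j)\in\mathbb Z_{\ge0}^2: j<k_i(\pi)\}.
\]
When $m=n=1$, $k_s(\pi)$ is the number of entries equal to $2s$ in the area array of $\pi$.

\begin{theorem}\label{thm:main}
For all $m,n,\lambda$,
\begin{equation}\label{eq:main}
P^{m,n}_\lambda(z;q,t)=\sum_{\pi\in\cD^{m,n}_\lambda}q^{\area(\pi)}t^{\dinv(\pi)}\prod_{(i,j)\in Y(\pi)}\bigl(1+zq^{-i}t^{-j}\bigr).
\end{equation}
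\end{theorem}

For $m=n=1$ and $\lambda=(r^r)$ the sum has a single term, which is the product formula of Cavey and Lee. We have not found \eqref{eq:main} in the literature even for $\lambda=(1^N)$, where it is a formula for the $q,t$-Schr\"oder polynomial. In that case, at $q=t=1$, it reduces to the classical fact that peaks and north steps starting at even height are equidistributed on Dyck paths (see \cite{Kre}).

Every diagram $Y(\pi)$ turns out to contain $\delta_r$. This gives the conjecture, with an explicit quotient.

\begin{theorem}\label{thm:factor}
Let $\lambda$ have rank $r$. Then $P^{m,n}_\lambda=Q^{m,n}_\lambda\cdot\prod_{(i,j)\in\delta_r}(z+q^it^j)$, where
\begin{equation}\label{eq:Q}
Q^{m,n}_\lambda(z;q,t)=\sum_{\pi\in\cD^{m,n}_\lambda}q^{\area(\pi)-\sum_s sk_s(\pi)}\,t^{\dinv(\pi)-\sum_s\binom{k_s(\pi)}2}\prod_{(i,j)\in Y(\pi)\setminus\delta_r}(z+q^it^j).
\end{equation}
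Moreover:
\begin{enumerate}
\item[(a)] All exponents in \eqref{eq:Q} are nonnegative, so $Q^{m,n}_\lambda\in\mathbb Z_{\ge0}[z,q,t]$.
\item[(b)] $\displaystyle Q^{m,n}_\lambda(-1;1,1)=(mn)^{\binom r2}\prod_{1\le i<j\le r}\frac{(a_i-a_j)(b_i-b_j)}{(j-i)^2}$.
\item[(c)] For $i,j\in\mathbb Z$, the binomial $z+q^it^j$ divides $P^{m,n}_\lambda$ in $\mathbb Q(q,t)[z]$ if and only if $(i,j)\in\delta_r$, and then it divides exactly once.
\end{enumerate}
\end{theorem}

The case $m=n=1$ of (a) is \cite[Conjecture 5.1]{CL}, and (c) shows that the conjectured list of binomials is complete. The proofs of Theorems~\ref{thm:main} and~\ref{thm:factor} are combinatorial and do not use Theorem~\ref{thm:hook}.

Cavey and Lee also suggested approaching their conjecture through Macdonald polynomials. A theorem of Sergeev and Veselov \cite{SV} gives the divisibility in this way, though not the positivity, and it does so for every Macdonald eigenoperator.

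\begin{theorem}\label{thm:support}
If $\lambda$ has rank $r$, then $s_\lambda$ is a linear combination of the $\tilde H_\mu$ with $\mu\supseteq(r,r-1,\dots,1)$. Consequently, for every operator $\Delta$ that is diagonal in the basis $\{\tilde H_\mu\}$, the polynomial $\sum_dz^d\langle\Delta s_\lambda,h_de_{|\lambda|-d}\rangle$ is divisible by $\prod_{(i,j)\in\delta_r}(z+q^it^j)$ in $\mathbb Q(q,t)[z]$.
\end{theorem}

Our method is the domino shuffling of Elkies, Kuperberg, Larsen, and Propp \cite{EKLP}, written in terms of paths: a diagonal step can be resolved either into a peak or into a valley. The matching of peaks with valleys in Lemma~\ref{lem:match} adapts the matching of $1$'s with $-1$'s in an alternating sign matrix from \cite[Section 4.4]{CL}. Similar binomial weights along a sweeping line occur in the recursions of Mellit \cite{Mel} and Hogancamp and Mellit \cite{HM}, and Garsia and Xin \cite{GX} follow dinv through the removal of one square, as we do in Lemma~\ref{lem:flip}. The new point is to shuffle only above a cut, and to raise the cut by one band at each round. The boundary then never moves, so neither the shape of $\lambda$ nor the slope matters.

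Section~\ref{sec:prelim} defines the statistics and recalls the $(m,n)$ Loehr--Warrington formula. Theorem~\ref{thm:hook} is proved in Section~\ref{sec:hook}, Theorem~\ref{thm:main} in Section~\ref{sec:shuffle}, and Theorems~\ref{thm:factor} and~\ref{thm:support} in Section~\ref{sec:factor}. Section~\ref{sec:open} poses a question about the quotient.

\section{Preliminaries}\label{sec:prelim}

We fix $m,n,\lambda$ and write $\cS,\cD,P,Q$ without indices. We first define the statistics (Section~\ref{sec:stats}) and the two resolutions of a family (Section~\ref{sec:osc}). We then compare our definitions with those of \cite{CL} (Section~\ref{sec:CL}) and state the result we need from \cite{BHMPS} (Section~\ref{sec:LW}).

\subsection{Statistics on families of paths}\label{sec:stats}

A \emph{path tuple} is an $r$-tuple $\pi=(\pi_1,\dots,\pi_r)$ of paths with north ($\sN$) and east ($\sE$) steps that satisfies condition 1 of Section~\ref{sec:intro}. Its paths may intersect. Points and steps of a path tuple are counted once for each path that contains them.

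All our paths lie in the rectangle with corners $O_{-a_1}$ and $O_{b_1+1}$. Choose $\epsilon>0$ so that $p=n/m-\epsilon$ is positive and irrational, and $m\epsilon|x|<1/2$ on this rectangle. The \emph{level} of a point is
\[
\ell(x,y)=y-px=L(x,y)/m+\epsilon x.
\]
Distinct lattice points have distinct levels. In the rectangle, levels are ordered first by height and then by abscissa. A north step raises the level by $1$, and an east step lowers it by $p$.

A north step starting at $u$ \emph{crosses} a real number $c$ if $\ell(u)<c<\ell(u)+1$. Let $\crs_\pi(c)$ be the number of north steps of $\pi$ that cross $c$. For a lattice point $v$ we write $\crs_\pi(v)=\crs_\pi(\ell(v))$. A north step on the vertical line through $v$ never crosses $\ell(v)$.

Following \cite{BHMPS}, a \emph{pair} of $\pi$ is a pair $(v,S)$, where $v$ is a lattice point of $\pi$ and $S$ is a north step of $\pi$ that lies strictly to the right of $v$ and crosses $\ell(v)$. Let $\pairs(\pi)$ be the number of pairs, and define
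\begin{equation}\label{eq:C}
\dinv(\pi)=C+\pairs(\pi),\qquad C=\sum_{i=1}^ra_i+m\sum_{i=1}^r(i-1)(a_i+b_i+1).
\end{equation}
Let $\area(\pi)$ be the sum over $i$ of the number of whole lattice squares between $\pi_i$ and the base line. We abbreviate $\wt(\pi)=q^{\area(\pi)}t^{\dinv(\pi)}$.

Now let $\sigma\in\cS$. For a diagonal step $D$ from $u$ to $u+(1,1)$, put
\[
D^+=u+(0,1),\qquad D^-=u+(1,0).
\]
Since $L(D^+)=L(D^-)+m+n$, the point $D^+$ is exactly one band above $D^-$. Let $\sigma^+$ be obtained from $\sigma$ by replacing every diagonal step by $\sN\sE$, and $\sigma^-$ by replacing every diagonal step by $\sE\sN$. Then $\sigma^+$ is a path tuple, and we define
\begin{equation}\label{eq:stats}
\area(\sigma)=\area(\sigma^+),\qquad \dinv(\sigma)=\dinv(\sigma^+)-\sum_D\crs_{\sigma^+}(D^+),
\end{equation}
where $D$ runs over the diagonal steps of $\sigma$.

The subtracted sum is at most $\pairs(\sigma^+)$. Indeed, let $S$ cross $\ell(D^+)$. If $S$ is to the right of $D^+$, then $(D^+,S)$ is a pair. If $S$ is to the left, then its bottom point forms a pair with the north step ending at $D^+$. These pairs are all distinct, because the point is followed by an east step in the first case and by a north step in the second. Hence $P\in\mathbb Z_{\ge0}[z,q,t]$.

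\subsection{Osculating paths}\label{sec:osc}

A \emph{peak} of a path is the middle point of two consecutive steps $\sN\sE$, and a \emph{valley} is the middle point of $\sE\sN$. A path tuple is \emph{osculating} if every point common to two of its paths is a peak of one and a valley of the other. Such a point is a \emph{contact}, and all other peaks and valleys are \emph{free}. Osculating paths neither cross nor share steps, and no three of them meet at a point. For $i<j$ the path $\pi_i$ stays weakly above $\pi_j$, and it has the valley at each of their contacts. The set $\cD$ consists of the osculating tuples with no contacts.

A \emph{peak marking} of an osculating tuple is a set consisting of all its contacts and some of its free peaks. A \emph{valley marking} consists of all its contacts and some of its free valleys.

\begin{lemma}\label{lem:resolve}
\begin{enumerate}
\item[(a)] The map $\sigma\mapsto(\sigma^+,\{D^+\})$ is a bijection from $\cS$ to the set of osculating tuples with a peak marking.
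\item[(b)] The map $\sigma\mapsto(\sigma^-,\{D^-\})$ is a bijection from the set of $\sigma\in\cS$ in which every $D^-$ has positive height to the set of osculating tuples with a valley marking whose points all have positive height.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points of $\sigma^+$ are those of $\sigma$ together with the points $D^+$. The latter are distinct and have positive height, so they are neither endpoints nor forbidden. Suppose that $D$ starts at $u$ and that another path of $\sigma$ passes through $D^+$. That path avoids $u$ and $u+(1,1)$. It therefore enters $D^+$ by an east or diagonal step and leaves by a north or diagonal step, so in $\sigma^+$ it has a valley at $D^+$. Thus $\sigma^+$ is osculating and $\{D^+\}$ is a peak marking.

Conversely, at each marked point replace $\sN\sE$ by a diagonal step in the path that has a peak there. This removes every contact and inverts the map.

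(b) The argument is the same with north and east exchanged. The hypothesis ensures that the new points $D^-$ lie strictly above the base line.
\end{proof}

In the language of tilings, osculating tuples are the six-vertex configurations that underlie alternating sign matrices, and passing between the two descriptions in Lemma~\ref{lem:resolve} is domino shuffling.

\subsection{The statistics of Cavey and Lee}\label{sec:CL}

Let $m=n=1$. The border strips of $\lambda$ used in \cite{CL} have lengths $a_i+b_i+1$. After translation by $(a_1,a_1)$, our families become the $\lambda$-families of Schr\"oder paths of \cite{CL}, whose paths of length zero occupy our forbidden points. There each north or diagonal step is given an \emph{entry}, the height of its starting point, and the area is the sum of the entries. Their dinv is $\sum_ia_i$ plus the number of pairs $(S,S')$, with $S$ a north step and $S'$ a north or diagonal step, such that either
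\begin{itemize}
\item $S'$ has the same entry as $S$ and lies in a strictly higher row, or
\item the entry of $S'$ is one more than that of $S$, and $S'$ lies in a weakly lower row.
\end{itemize}

\begin{lemma}\label{lem:CL}
For $m=n=1$ these statistics agree with \eqref{eq:stats}. Hence $P^{1,1}_\lambda=P_\lambda$.
\end{lemma}

\begin{proof}
The areas agree by counting squares row by row. Put $\pi=\sigma^+$. Say that two north steps of $\pi$ \emph{attack} if one of them crosses the level of the top of the other. The two conditions above say precisely that the north step of $\pi$ coming from $S'$ crosses the level of the top of $S$. So the number of such $(S,S')$ is the number of attacking pairs of $\pi$ minus $\sum_D\crs_\pi(D^+)$. It remains to show that the number of attacking pairs is $\pairs(\pi)+\sum_i(i-1)(a_i+b_i+1)$.

Fix a north step $S$ of $\pi_i$ starting at $(x,y)$, with entry $e=y-x$, and consider the half-plane strictly to the left of $S$. The steps there that attack $S$ are the north steps with entry $e$ or $e+1$. The points that form a pair with $S$ are the points there of height $e+1$. Each of them is reached either by a north step with entry $e$ or by an east step from height $e+2$.

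The first count therefore exceeds the second by the number of steps from height $e+1$ to $e+2$, minus the number from $e+2$ to $e+1$, inside the half-plane. This is the number of paths that leave the half-plane from height at least $e+2$, that is, at ordinate at least $y+1$. As $\pi$ is osculating, these paths are $\pi_1,\dots,\pi_{i-1}$. Since $\pi_i$ has $a_i+b_i+1$ north steps, summing over $S$ completes the proof.
\end{proof}

\subsection{The $(m,n)$ Loehr--Warrington formula}\label{sec:LW}

A path tuple is a \emph{nest} if the following holds whenever $i<j$ and a vertical line meets $\pi_j$ in the ordinates $[v,w]$ and $\pi_i$ in the ordinates $[v',w']$: we have $v<v'$ and $w<w'$. A \emph{tableau} $T$ on a nest labels its north steps by positive integers so that
\begin{enumerate}
\item labels weakly increase up each vertical run of a path, and
\item if a north step $S$ of $\pi_{i+1}$ ends where a north step $S'$ of $\pi_i$ begins, then $T(S)>T(S')$.
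\end{enumerate}
These are the row and column conditions for semistandard tableaux on a tuple of skew shapes, one shape for each vertical line. Let $\inv(T)$ count the pairs $(S,S')$ such that $S'$ crosses the level of the top of $S$ and $T(S)>T(S')$. Then $\cG_\pi(X;t)=\sum_Tt^{\inv(T)}x^T$ is an LLT polynomial.

\begin{theorem}[\cite{BHMPS}]\label{thm:LW}
The symmetric function $F^{m,n}_\lambda$ is symmetric in $q$ and $t$, and
\[
F^{m,n}_\lambda=\sgn(\lambda)\sum_{\text{nests }\pi}\wt(\pi)\;\omega\,\cG_\pi(X;t^{-1}).
\]
\end{theorem}

To match \cite{BHMPS}, reflect the picture vertically and exchange $q$ and $t$. The formula there has the prefactor $\sgn(\lambda)(qt)^C$, with $C$ as in \eqref{eq:C}, and its statistic $\mathrm{dinv}_p$ is our $\pairs$. Its area is measured from the nest closest to the base line. In that nest, a column crossed by $g$ paths contributes $\binom g2$ to our area, plus $g$ more if the column ends at one of $O_{1-a_1},\dots,O_0$. These contributions add up to $C$, so the prefactor is absorbed in $\wt(\pi)$.

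\section{Proof of the Hook Coefficient Formula}\label{sec:hook}

We deduce Theorem~\ref{thm:hook} from Theorem~\ref{thm:LW} by superization, as is done for slope one in \cite[Section 3]{CL}.

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Let $N=n|\lambda|$ and let $\pi$ be a nest. By the superization formula for LLT polynomials \cite{HHLRU}, \cite[Section 4.1]{BHMPSp},
\[
\langle\omega\cG_\pi,h_de_{N-d}\rangle=\langle\cG_\pi,h_{N-d}e_d\rangle=\sum_Tt^{\inv(T)}.
\]
Here $T$ runs over the fillings with $N-d$ letters $1$ and $d$ letters $\bar1$, ordered by $1<\bar1$, that weakly increase along rows and columns, with no two $1$'s in a column and no two $\bar1$'s in a row. In computing $\inv(T)$, two letters $\bar 1$ also count as an inversion. Let $K$ be the set of top points of the steps labeled $\bar1$. The conditions on $T$ say that
\begin{enumerate}
\item[(i)] every step labeled $\bar1$ is the last of its run, and
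\item[(ii)] every north step of $\pi_{i+1}$ that ends where a north step of $\pi_i$ begins is labeled $\bar1$.
\end{enumerate}
Moreover, $\inv(T)$ is the sum of $\crs_\pi(v)$ over the tops $v$ of the steps labeled $\bar1$.

Suppose that such a filling exists. Let a vertical line meet $\pi_{i+1}$ in $[v,w]$ and $\pi_i$ in $[v',w']$, and suppose that $v'\le w$. Then $v<v'\le w<w'$, so (ii) applies at ordinate $v'$, and (i) forces $w=v'$. The only common point of the two paths on this line is then a peak of $\pi_{i+1}$ and a valley of $\pi_i$. In all cases $w\le v'$, and the paths $\pi_j$ with $j\ge i+2$ stay below ordinate $w$ on this line, so they miss $\pi_i$. Hence $\pi$ is osculating.

Conversely, every osculating tuple is a nest, and for it (i) and (ii) say exactly that $K$ is a peak marking. Theorem~\ref{thm:LW} now gives
\[
\sgn(\lambda)\sum_dz^d\langle F^{m,n}_\lambda,h_de_{N-d}\rangle=\sum_{(\pi,K)}\wt(\pi)\prod_{v\in K}zt^{-\crs_\pi(v)},
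\]
summed over osculating tuples with a peak marking. By Lemma~\ref{lem:resolve}(a) and \eqref{eq:stats}, the right side is $P$.
\end{proof}

\section{Shuffling Above a Cut}\label{sec:shuffle}

We first compute the statistics of $\sigma$ from $\sigma^-$ (Section~\ref{sec:flip}). We then compare the weights of peaks and valleys (Section~\ref{sec:match}), and combine the two to prove Theorem~\ref{thm:main} (Section~\ref{sec:proofmain}).

\subsection{Shuffling and the statistics}\label{sec:flip}

\begin{lemma}\label{lem:flip}
Let $\pi$ be a path tuple. Let $\pi'$ be obtained by replacing, in one path, the steps $\sN\sE$ through $v^+=u+(0,1)$ by the steps $\sE\sN$ through $v^-=u+(1,0)$. If $L(v^-)>0$, then
\[
\pairs(\pi)-\pairs(\pi')=\crs_{\pi'}(v^+)-\crs_{\pi'}(v^-).
\]
\end{lemma}

\begin{proof}
Let $u$ have abscissa $x_0$ and level $c$, so that $\ell(v^+)=c+1$ and $\ell(v^-)=c-p$. Neither of the two exchanged north steps crosses either of these levels. Write
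\[
\crs_{\pi'}(v^\pm)=l^\pm+r^\pm,
\]
where $l^\pm$ counts the crossing steps of abscissa at most $x_0$ and $r^\pm$ counts the others.

Only the pairs involving an exchanged point or an exchanged north step differ between $\pi$ and $\pi'$. The removed point $v^+$ is in $r^+$ pairs, and the added point $v^-$ is in $r^-$ pairs. The removed north step forms a pair with each point of
\[
A=\{\text{points of abscissa at most }x_0-1\text{ and level in }(c,\,c+1)\},
\]
and the added north step with each point of
\[
B=\{\text{points of abscissa at most }x_0\text{ and level in }(c-p,\,c+1-p)\}.
\]
These multisets are the same for $\pi$ and $\pi'$. They contain no endpoint of a path, since their levels exceed $\ell(v^-)$ and $L(v^-)>0$.

Sort the points of $A$ by their outgoing step and the points of $B$ by their incoming step. The east steps leaving $A$ are exactly the east steps entering $B$. The north steps leaving $A$ are those counted by $l^+$, and the north steps entering $B$ are those counted by $l^-$. Thus $|A|-|B|=l^+-l^-$, and
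\[
\pairs(\pi)-\pairs(\pi')=r^+-r^-+|A|-|B|=(l^++r^+)-(l^-+r^-).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:shuffle}
Let $\sigma\in\cS$, and suppose that $L(D^-)>0$ for every diagonal step $D$. Then
\[
\area(\sigma)=\area(\sigma^-)+\diags(\sigma),\qquad
\dinv(\sigma)=\dinv(\sigma^-)-\sum_D\crs_{\sigma^-}(D^-).
\]
\end{proposition}

\begin{proof}
Each diagonal step accounts for one square above the base line that lies between $\sigma^+$ and $\sigma^-$. This gives the first identity.

List the diagonal steps as $D_1,\dots,D_d$ by increasing level of their starting points. Let $\pi^{(k)}$ be the path tuple in which $D_1,\dots,D_k$ are replaced by $\sE\sN$ and the others by $\sN\sE$. Then $\pi^{(0)}=\sigma^+$ and $\pi^{(d)}=\sigma^-$.

The tuples $\pi^{(k)}$ and $\sigma^+$ differ only in the squares of $D_1,\dots,D_k$, whose corners have level at most $\ell(D_k^+)$. Hence $\crs_{\pi^{(k)}}(D_k^+)=\crs_{\sigma^+}(D_k^+)$. The tuples $\pi^{(k)}$ and $\sigma^-$ differ only in the squares of $D_{k+1},\dots,D_d$, whose corners have level greater than $\ell(D_k^-)$. Hence $\crs_{\pi^{(k)}}(D_k^-)=\crs_{\sigma^-}(D_k^-)$. By Lemma~\ref{lem:flip},
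\[
\pairs(\pi^{(k-1)})-\pairs(\pi^{(k)})=\crs_{\sigma^+}(D_k^+)-\crs_{\sigma^-}(D_k^-).
\]
Summing over $k$ and using \eqref{eq:stats} gives the second identity.
\end{proof}

\subsection{Matching peaks with valleys}\label{sec:match}

Say that a point is \emph{above cut $s$} if its height exceeds $s(m+n)$, that is, if it lies in band $s+1$ or higher. For an osculating tuple $\pi$, let $\mathsf{Pk}_s(\pi)$ and $\mathsf{Vl}_s(\pi)$ be the sets of free peaks and free valleys above cut $s$.

\begin{lemma}\label{lem:match}
For every osculating tuple $\pi$ and every $s\ge0$, we have the equality of multisets
\[
\{\crs_\pi(v):v\in\mathsf{Pk}_s(\pi)\}=\{0,1,\dots,k_s(\pi)-1\}\uplus\{\crs_\pi(v):v\in\mathsf{Vl}_s(\pi)\}.
\]
\end{lemma}

\begin{proof}
Let $c_s=(s(m+n)+\frac12)/m$. A lattice point of the rectangle is above cut $s$ if and only if its level exceeds $c_s$. In particular, $\crs_\pi(c_s)=k_s(\pi)$.

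Lower $c$ from $+\infty$ to $c_s$. As $c$ passes the level of a lattice point $v$, the number $\crs_\pi(c)$ changes by the number of north steps ending at $v$ minus the number starting at $v$. No endpoint of a path is passed. The change is therefore $+1$ at a free peak, $-1$ at a free valley, and $0$ at every other point, including a contact. At a free peak or valley, $\crs_\pi(v)$ is the smaller of the values before and after the change.

We obtain a walk on $\mathbb Z_{\ge0}$ from $0$ to $k_s(\pi)$. Its steps $j\to j+1$ are the points of $\mathsf{Pk}_s(\pi)$ with $\crs_\pi(v)=j$, and its steps $j+1\to j$ are the points of $\mathsf{Vl}_s(\pi)$ with $\crs_\pi(v)=j$. The former outnumber the latter by one if $j<k_s(\pi)$, and the two numbers are equal otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s\ge0$ and an osculating tuple $\pi$, put
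\[
G_s(\pi)=\prod_{i=0}^{s-1}\ \prod_{j=0}^{k_i(\pi)-1}(1+zq^{-i}t^{-j}),\qquad w_s(\pi,v)=zq^{-s}t^{-\crs_\pi(v)}.
\]
Let $\cO_s$ be the set of osculating tuples whose contacts all lie above cut $s$, and define
\[
Z_s=\sum_{\pi\in\cO_s}\wt(\pi)\,G_s(\pi)\prod_{\text{contacts }v}w_s(\pi,v)\prod_{v\in\mathsf{Pk}_s(\pi)}\bigl(1+w_s(\pi,v)\bigr).
\]
Every peak, and hence every contact, has positive height. So $Z_0=P$ by Lemma~\ref{lem:resolve}(a) and \eqref{eq:stats}. For large $s$ no point of the rectangle is above cut $s$. Then $\cO_s=\cD$, and $Z_s$ is the right side of \eqref{eq:main}. It suffices to prove that $Z_s=Z_{s+1}$.

By Lemma~\ref{lem:match},
\[
Z_s=\sum_{\pi\in\cO_s}\wt(\pi)\,G_{s+1}(\pi)\prod_{\text{contacts }v}w_s(\pi,v)\prod_{v\in\mathsf{Vl}_s(\pi)}\bigl(1+w_s(\pi,v)\bigr).
\]
Expanding the last product gives a sum over osculating tuples with a valley marking above cut $s$. Let $\cS_s$ be the set of $\sigma\in\cS$ in which every $D^-$ is above cut $s$. By Lemma~\ref{lem:resolve}(b),
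\begin{equation}\label{eq:valley}
Z_s=\sum_{\sigma\in\cS_s}\wt(\sigma^-)\,G_{s+1}(\sigma^-)\prod_Dw_s(\sigma^-,D^-).
\end{equation}
The set $\cS_s$ also consists of the $\sigma\in\cS$ in which every $D^+$ is above cut $s+1$. Expanding the definition of $Z_{s+1}$ and applying Lemma~\ref{lem:resolve}(a), we get
\begin{equation}\label{eq:peak}
Z_{s+1}=\sum_{\sigma\in\cS_s}\wt(\sigma^+)\,G_{s+1}(\sigma^+)\prod_Dw_{s+1}(\sigma^+,D^+).
\end{equation}

We compare the terms of \eqref{eq:valley} and \eqref{eq:peak} for a fixed $\sigma\in\cS_s$ with $d$ diagonal steps. The point $D^-$ is the corner of least height in the square of $D$, so $\sigma^+$ and $\sigma^-$ differ only in steps that lie entirely above cut $s$. They therefore have the same $k_0,\dots,k_s$, and $G_{s+1}(\sigma^+)=G_{s+1}(\sigma^-)$. By Proposition~\ref{prop:shuffle} and \eqref{eq:stats},
\[
\wt(\sigma^-)\prod_Dw_s(\sigma^-,D^-)=z^dq^{\area(\sigma)-(s+1)d}\,t^{\dinv(\sigma)}=\wt(\sigma^+)\prod_Dw_{s+1}(\sigma^+,D^+).
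\]
Thus the two sums agree term by term.
\end{proof}

\begin{remark}
The proof never changes the points at which a family meets the base line. So \eqref{eq:main} remains true when both sides are restricted to families that meet the base line in a prescribed set.
\end{remark}

\section{The Linear Factors}\label{sec:factor}

\subsection{Families with the smallest diagram}\label{sec:small}

We view a path with north and east steps as a particle moving between bands. The \emph{time} of a point $(x,y)$ is $\tau=x+y$. Since $L=m\tau-(m+n)x$, each band contains exactly one lattice point of each time. Let $\rho(\tau)\in\{1,\dots,m+n\}$ be congruent to $m\tau$ modulo $m+n$. The point of time $\tau$ in band $s$ has height $(s-1)(m+n)+\rho(\tau)$. There are two kinds of times.
\begin{itemize}
\item If $\rho(\tau)>n$, we call $\tau$ \emph{rising}. A north step from time $\tau$ moves up one band (a \emph{rise}), and an east step stays in its band.
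\item If $\rho(\tau)\le n$, we call $\tau$ \emph{falling}. An east step from time $\tau$ moves down one band (a \emph{fall}), and a north step stays in its band.
\end{itemize}
Because $\gcd(m,m+n)=1$, any $m+n$ consecutive times include $m$ rising and $n$ falling times. The first step of $\pi_i$ is a rise from band $0$ at time $-a_i(m+n)$. Its last step is a fall into band $0$ at time $(b_i+1)(m+n)-1$.

\begin{lemma}\label{lem:contain}
For every $\pi\in\cD$ we have $Y(\pi)\supseteq\delta_r$.
\end{lemma}

\begin{proof}
All $r$ paths are present at time $1$, and the base line has no lattice point of that time. The paths then occupy distinct positive bands, with $\pi_1$ highest. So $\pi_i$ is in band at least $r+1-i$, and it has risen from band $s$ to band $s+1$ for each $0\le s\le r-i$. Hence $k_s(\pi)\ge r-s$ for $0\le s<r$.
\end{proof}

\begin{lemma}\label{lem:count}
The number of $\pi\in\cD$ with $Y(\pi)=\delta_r$ is
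\[
\prod_{i<j}\frac{ma_i-ma_j}{j-i}\cdot\prod_{i<j}\frac{nb_i-nb_j}{j-i}.
\]
\end{lemma}

\begin{proof}
The size of $Y(\pi)$ is the total number of rises. By the previous proof, $Y(\pi)=\delta_r$ if and only if each $\pi_i$ rises exactly $r+1-i$ times. In that case $\pi_i$ is in band $r+1-i$ at time $1$, it never falls before that time, and it never rises afterwards. Such a path has positive height except at its endpoints, so it avoids the forbidden points automatically. The parts of the family before and after time $1$ can be chosen independently.

Number the rising times $\tau\le0$ by $0,1,2,\dots$, going backwards from $\tau=0$. For $1\le s\le r+1-i$, let $g_{s,i}$ be the number of the time at which $\pi_i$ rises into band $s$. These numbers determine the family up to time $1$. The first step gives $g_{1,i}=ma_i$, and successive rises of one path give $g_{s,i}>g_{s+1,i}$. The paths are disjoint exactly when $\pi_{i+1}$ enters each band $s\ge1$ no earlier than $\pi_i$ leaves it. The full set of conditions is therefore
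\[
g_{1,i}=ma_i,\qquad g_{s,i}>g_{s+1,i}\ge g_{s,i+1}\quad(s+i\le r),
\]
and these force all $g_{s,i}\ge0$. Subtracting $r+1-s-i$ from $g_{s,i}$ turns the solutions into the Gelfand--Tsetlin patterns with top row $(ma_i-r+i)_{i=1}^r$. By Weyl's dimension formula, there are $\prod_{i<j}(ma_i-ma_j)/(j-i)$ of them.

For the second part, number the falling times $\tau\ge m+n-1$ by $0,1,2,\dots$, going forwards. Let $g'_{s,i}$ be the number of the time at which $\pi_i$ falls out of band $s$. The last step gives $g'_{1,i}=nb_i$, and the remaining conditions are $g'_{s,i}>g'_{s+1,i}\ge g'_{s,i+1}$ as before. These inequalities also exclude any fall at a time between $1$ and $m+n-2$. This gives the second factor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
In \eqref{eq:main}, write $1+zq^{-i}t^{-j}=q^{-i}t^{-j}(z+q^it^j)$. The sums of the first and second coordinates over $Y(\pi)$ are $\sum_ssk_s(\pi)$ and $\sum_s\binom{k_s(\pi)}2$. By Lemma~\ref{lem:contain}, the factors indexed by $\delta_r$ occur in every term. This proves the factorization with the quotient \eqref{eq:Q}.

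(a) The monomial attached to $\pi$ in \eqref{eq:Q} is the coefficient of the highest power of $z$ in the term of $\pi$ in \eqref{eq:main}. Nothing cancels in \eqref{eq:main}, since all its terms have nonnegative coefficients. As $P$ is a polynomial, this monomial has nonnegative exponents.

(b) At $(z,q,t)=(-1,1,1)$, the term of $\pi$ in \eqref{eq:Q} is $1$ if $Y(\pi)=\delta_r$ and $0$ otherwise. Now apply Lemma~\ref{lem:count}.

(c) If $z+q^it^j$ divided $Q$, then the Laurent polynomial $Q(-q^it^j;q,t)$ would be zero. Its value at $q=t=1$ is positive by (b). So $Q$ has no such factor, and the factors indexed by $\delta_r$ are distinct.
\end{proof}

\begin{example}\label{ex:32}
Let $m=n=1$ and $\lambda=(3,2)$, so $(a_1,a_2)=(2,0)$ and $(b_1,b_2)=(1,0)$. The inner path is $\sN\sE$, and there are three choices for the outer path.
\begin{center}
\begin{tabular}{c|c|c|c}
entries of $\pi_1$ & $\wt(\pi)$ & $(k_0,k_1)$ & term of \eqref{eq:Q}\\ \hline
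$0,1,2,3$ & $q^6t^4$ & $(2,1)$ & $q^5t^3$\\
$0,1,2,2$ & $q^5t^5$ & $(2,2)$ & $q^3t^3(z+qt)$\\
$0,1,1,2$ & $q^4t^6$ & $(2,1)$ & $q^3t^5$
\end{tabular}
\end{center}
The $32$ tilings of $R_{(3,2)}$ therefore have generating polynomial
\[
P_{(3,2)}=(qt)^3(z+1)(z+q)(z+t)(z+q^2+qt+t^2),
\]
and $Q(-1;1,1)=2$, in agreement with Theorem~\ref{thm:factor}(b).
\end{example}

We can also list all the regions $R_\lambda$ with a product formula of the same kind as that of the Aztec diamond.

\begin{corollary}
The polynomial $P_\lambda$ is a monomial times a product of binomials $z+q^it^j$ if and only if $\lambda=(r^r)$ or $\lambda=((r+1)^r)$. The monomial is $(qt)^{r^2(r-1)/2}$ in the first case and $(qt)^{r^2(r+1)/2}$ in the second.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:factor}(c), we must decide when $Q$ is a monomial. Put $n_i=a_i+b_i+1$. The family $\pi^*$ with $\pi^*_i=\sN^{n_i}\sE^{n_i}$ is the unique element of $\cD$ of largest area. By \eqref{eq:Q} and Lemma~\ref{lem:count}, $Q$ is a monomial if and only if $\cD=\{\pi^*\}$, and then $Y(\pi^*)=\delta_r$.

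Suppose that this holds. Lemma~\ref{lem:count} shows that the $a_i$ are consecutive integers, and so are the $b_i$. Since $\pi_r^*$ rises only once, $n_r\le2$. If $(a_r,b_r)=(0,1)$, then $\pi^*_r$ could be replaced by $\sN\sE\sN\sE$. So $(a_r,b_r)$ is $(0,0)$ or $(1,0)$, which gives the two shapes.

Conversely, for these shapes $\pi_r$ is forced. All paths have their midpoints at the same time, and $n_i=n_{i+1}+2$. So $\pi_{i+1}=\pi^*_{i+1}$ forces $\pi_i=\pi_i^*$. We have $\area(\pi^*)=\sum_i\binom{n_i}2$. Each north step of $\pi_i^*$ is in $i-1$ pairs, so $\dinv(\pi^*)=\sum_ia_i+2\sum_i(i-1)n_i$. Both statistics equal $r(r-1)(4r+1)/6$ for the first shape and $r(r+1)(4r-1)/6$ for the second. Subtracting $\binom{r+1}3$, as in \eqref{eq:Q}, gives the stated exponents.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:support}}

Let $U$ be an alphabet of $j$ variables and $V$ an alphabet of $i$ variables. Sergeev and Veselov \cite[Theorem 5.6]{SV} proved that the kernel of $f\mapsto f[U+\frac{1-q}{1-t}V]$ is spanned by the Macdonald polynomials $P_\mu(X;q,t^{-1})$ with $\mu_{j+1}>i$.

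\begin{proof}[Proof of Theorem~\ref{thm:support}]
The function $\tilde H_\mu$ is a nonzero scalar multiple of $P_\mu[X/(1-t^{-1});q,t^{-1}]$; see \cite[Chapter 2]{H08}. Hence the $\tilde H_\mu$ with $\mu_{j+1}>i$ span the kernel of
\[
f\longmapsto f\Bigl[(1-t^{-1})\Bigl(U+\tfrac{1-q}{1-t}V\Bigr)\Bigr]=f\bigl[(U+qt^{-1}V)-t^{-1}(U+V)\bigr].
\]
The last argument is a difference $A-B$ of two alphabets with $i+j$ letters each. By the hook condition for supersymmetric Schur functions \cite{BR}, $s_\lambda[A-B]=0$ when $\lambda_{i+j+1}>i+j$. This inequality holds for every $(i,j)\in\delta_r$. So every $\tilde H_\mu$ that occurs in $s_\lambda$ has $\mu_{j+1}>i$ for all $(i,j)\in\delta_r$, which is the first assertion. The second follows from the evaluation
\[
\sum_dz^d\langle\tilde H_\mu,h_de_{|\mu|-d}\rangle=\prod_{j\ge0}\ \prod_{0\le i<\mu_{j+1}}(z+q^it^j);
\]
see \cite[Chapter 2]{H08}.
\end{proof}

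\section{An Open Problem}\label{sec:open}

By Theorems~\ref{thm:hook} and~\ref{thm:factor}, the quotient $Q^{m,n}_\lambda$ is symmetric in $q$ and $t$ and has nonnegative coefficients. Formula \eqref{eq:Q} makes the positivity visible, but not the symmetry. One can ask for a property that would strengthen both.

\begin{question}
Is the coefficient of each power of $z$ in $Q^{m,n}_\lambda$ a nonnegative combination of the Schur polynomials $s_\nu(q,t)$?
\end{question}

This holds in Example~\ref{ex:32}. It also holds for $m=n=1$ and $\lambda=(1^N)$. There the coefficients of $Q$ are the hook Schur coefficients of $\nabla e_N$, which are $\mathrm{GL}_2$-characters by Haiman's theorem on diagonal harmonics \cite{Hai}. We do not know the answer in general.

\end{document}
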